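\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\operatorname{OPT}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\title{A dichotomy for malleable scheduling on heterogeneous machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A malleable job runs in unison on a set of machines chosen by the scheduler, and its processing time is a non-increasing function of that set. Fotakis, Matuschke and Papadigenopoulos asked which functions allow a constant or a logarithmic approximation of the makespan. We answer the logarithmic question with a dichotomy. Take any class of functions that is closed under rescaling time, substituting machines and capping, and is accessed by value and demand queries. For $n$ jobs and $m$ machines, either the class admits an $O(\log(n+m))$-approximation, or it is NP-hard to approximate within $n^{1-\varepsilon}$ for every $\varepsilon>0$. The first case occurs when, for some constants $k$ and $\rho$, no set of machines has $k$ disjoint subsets each of whose removal slows a job down by more than a factor $\rho$. This condition allows superlinear speedups and complementarities between machines. Its fractional version gives a constant approximation. For processing times that depend on the total allocated speed, this settles the constant-factor question as well. A constant factor is achievable exactly when the speedup grows at most polynomially, so the usual assumption of monotone work is not needed.
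\end{abstract}

\section{Introduction}

A parallel system has to decide both when to run a job and which processors to give it. When the processors differ, the benefit of one of them may depend on the others. A second processor of the same kind may add little. An accelerator may be useless without a host, and a group of nodes may become much faster once the data fits in their joint memory. It is natural to ask which of these interactions a scheduling algorithm can cope with.

\smallskip\noindent{\bf Malleable Scheduling.}
We are given a set $\J$ of $n$ jobs and a set $\M$ of $m$ machines. Job $j$ has a non-increasing function $f_j:2^{\M}\to(0,\infty]$ with $f_j(\emptyset)=\infty$ and $f_j(\M)<\infty$. A schedule gives each job a set $S_j$ and a start time $\tau_j\ge0$. The job occupies all of $S_j$ during $[\tau_j,\tau_j+f_j(S_j))$, and no machine may serve two jobs at once. We write $\OPT$ for the minimum makespan.

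Fotakis, Matuschke and Papadigenopoulos~\cite{FMP19} studied \emph{speed-implementable} functions $f_j(S)=\phi_j(\sum_{i\in S}s_{i,j})$. They gave constant approximations when the work $q\,\phi_j(q)$ is non-decreasing in the total speed $q$. They also showed that supermodular processing times are hard to approximate within $n^{1-\varepsilon}$. They left open the problem of characterizing the functions for which a constant or a logarithmic guarantee is possible.

\smallskip\noindent{\bf Our Model: Arbitrary Classes of Processing Times.}
The \emph{speed} of job $j$ is $g_j=1/f_j$. As in~\cite{FMP21a}, a \emph{value query} returns $f_j(S)$. A \emph{demand query} takes prices $p\in\mathbb{R}_+^{\M}$ and returns a set maximizing $g_j(S)-p(S)$, where $p(S)=\sum_{i\in S}p_i$. Finite values are rationals of polynomial length. Value queries alone are insufficient already for fractionally subadditive (XOS) speeds~\cite{FMP21a}.

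We call a class $\F$ of processing time functions, on arbitrary finite ground sets, \emph{closed} if it is preserved by three operations.
\begin{enumerate}
\item \emph{Rescaling:} multiply $f$ by a positive constant.
\item \emph{Substitution:} for $f$ on $M$ and a map $\pi:M\to M'\cup\{\bot\}$, form the function $f^\pi(T)=f(\pi^{-1}(T))$ on $M'$, provided $f^\pi(M')<\infty$. This renames or deletes machines, adds useless ones, or lets one machine play the roles of several.
\item \emph{Capping:} replace $f(S)$ by $\min\{f(S),c\}$ for all $S\ne\emptyset$, where $c>0$.
\end{enumerate}
For example, the functions with subadditive speeds form a closed class, and so do those with XOS speeds. Closure is used only for hardness. Our algorithms do not need it.

Let $\rho\ge1$ and $f(S)<\infty$. A set $K\subseteq S$ is a \emph{$\rho$-bottleneck} of $S$ if
\[f(S\setminus K)>\rho f(S).\]
We say that $f$ is \emph{$(k,\rho)$-tolerant} if no set has $k$ pairwise disjoint $\rho$-bottlenecks. It is \emph{fractionally $(\kappa,\rho)$-tolerant} if every $S$ with $f(S)<\infty$ has weights $w\in\mathbb{R}_+^S$ such that $w(S)\le\kappa$ and $w(K)\ge1$ for every $\rho$-bottleneck $K$ of $S$. The fractional property implies $(\lfloor\kappa\rfloor+1,\rho)$-tolerance.

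\subsection{Related Work}

Malleable scheduling on identical machines goes back to Du and Leung~\cite{DL89}, and constant approximations to Turek, Wolf and Yu~\cite{TWY92}. For speed-implementable jobs with monotone work, the ratio in~\cite{FMP19} is about $3.146$. Chen~\cite{C26} showed that this is the integrality gap of the underlying LP, and improved the ratios for uniform and restricted machines.

For set functions, the positive results we know of assume speeds without complementarities. The ratio is $O(\log\min\{n,m\})$ for submodular and XOS speeds and $O(\log m\log\min\{n,m\})$ for subadditive speeds~\cite{FMP21a}. It is constant for $M^\natural$-concave speeds~\cite{FMP21b}. In combinatorial auctions, limited complementarity has been measured by the hierarchy MPH-$d$~\cite{MPH} and by superadditive width~\cite{CTZ18}. Substitution is essentially the minor operation from the theory of promise constraint satisfaction~\cite{BBKO21}.

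Our method for resolving conflicts descends from Feige's guiding graph for subadditive welfare~\cite{F09}. Versions with many samples are due to Seddighin and Seddighin~\cite{SS25} and to MacRury et al.~\cite{MNP26}, who also made the method efficient. Proposition~\ref{prop:conflict} is a variant of these constructions, and the idea behind it is theirs. We prove it directly in the form that we need.

A related duality, between fractional packings of valuable sets and weight certificates, is used for maximin shares in~\cite{NPS26}. The result closest to Proposition~\ref{prop:assign} is a rounding lemma for weighted configurations in~\cite{MMDA26}, where bundles have no durations. Our proof combines resampling in the style of Moser and Tardos~\cite{MT10} with exponential prices as in online routing~\cite{AAP93}.

\subsection{Contribution and Techniques}

Our main result is that tolerance is exactly what makes the problem approximable. Throughout, algorithms are randomized, run in expected polynomial time, know the tolerance parameters, and always meet the stated ratio.

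\begin{theorem}\label{thm:dichotomy}
Let $\F$ be a closed class, and consider malleable scheduling with functions from $\F$.
\begin{enumerate}
\item[(a)] If there are $k$ and $\rho$ such that every member of $\F$ is $(k,\rho)$-tolerant, then there is an $O(\log(n+m))$-approximation using value and demand queries.
\item[(b)] Otherwise, for every $\varepsilon>0$, approximation within $n^{1-\varepsilon}$ is NP-hard. This holds on instances with $m\le n^2$ whose queries can be answered in polynomial time.
\end{enumerate}
\end{theorem}

Running the jobs one at a time on all machines is an $n$-approximation. So, unless $\mathrm{NP}\subseteq\mathrm{BPP}$, a closed class either has a logarithmic approximation or allows essentially nothing better than this trivial rule. No closed class has a best ratio such as $\log^2 n$ or $\sqrt n$. Part (a) follows from a quantitative statement.

\begin{theorem}\label{thm:log}
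For $(k,\rho)$-tolerant functions there is an $O(k\rho\log(n+m))$-approximation using value and demand queries.
\end{theorem}

The linear dependence on $k$ and on $\rho$ is essentially necessary (Remark~\ref{rem:tight}). Under the fractional condition, the dependence on $n$ and $m$ disappears.

\begin{theorem}\label{thm:const}
For fractionally $(\kappa,\rho)$-tolerant functions there is an $O(\kappa\rho^2\log(2\kappa))$-approximation using value and demand queries.
\end{theorem}

Fact~\ref{fact:examples} lists some cases that these theorems cover. Subadditive speeds get ratio $O(\log(n+m))$, which saves a logarithmic factor over~\cite{FMP21a} when $n$ and $m$ are polynomially related. The same bound holds for any fixed power of a subadditive speed. It also holds for jobs that need a fixed number of kinds of machines, each kind contributing a subadditive speed. Speeds in MPH-$d$, where groups of up to $d$ machines may complement each other, get ratio $O(d\log(2d))$.

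For the model of~\cite{FMP19} we obtain a full characterization of constant approximability. Let $\Phi$ be a family of non-increasing functions $\phi:\mathbb{R}_+\to(0,\infty]$ with $\phi(0)=\infty$. Call $\Phi$ \emph{closed} if it is preserved by rescaling the argument, rescaling the value, and capping the value at positive arguments.

\begin{theorem}\label{thm:speed}
Let $\Phi$ be closed, and consider functions $f_j(S)=\phi_j(\sum_{i\in S}s_{i,j})$ with $\phi_j\in\Phi$ and given speeds $s_{i,j}\in\mathbb{Z}_+$. If some $\rho$ satisfies $\phi(q/2)\le\rho\,\phi(q)$ for all $\phi\in\Phi$ and $q>0$, then there is an $O(\rho^4)$-approximation using only value queries. Otherwise, approximation within $n^{1-\varepsilon}$ is NP-hard for every $\varepsilon>0$.
\end{theorem}

Monotone work implies this condition with $\rho=2$. We do not obtain a full characterization of constant approximability for arbitrary set functions; see the Conclusion.

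The two sides of Theorem~\ref{thm:dichotomy} rest on the same object. If a set has many disjoint bottlenecks, we merge each of them into one machine. The result is a job that needs all of its machines, and such jobs encode graph coloring. Conversely, conflicts between randomly chosen sets can be resolved so that each job loses one random part of a partition of its set. If disjoint bottlenecks are few, this loss is usually harmless.

It remains to finish all jobs, although their lengths differ and their failures may be arbitrarily correlated. Plain repetition would cost one logarithm for the lengths and another for the failures. We keep the cost to a single logarithm by repeatedly halving the load of the unfinished jobs.

\section{The general rounding framework}

We first record some examples. A speed $g$ is in MPH-$d$ if it is a pointwise maximum of functions $S\mapsto\sum_{e\subseteq S}u_e$, where $u\ge0$ is supported on non-empty sets of size at most $d$. The case $d=1$ is XOS.

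\begin{fact}\label{fact:examples}
\begin{enumerate}
\item If $1/f$ is subadditive, then $f^a$ is $(2,2^a)$-tolerant for every $a>0$.
\item If $f$ is $(k,\rho)$-tolerant and $f'$ is $(k',\rho)$-tolerant, then $\max\{f,f'\}$ and $f+f'$ are $(k+k'-1,\rho)$-tolerant.
\item If $1/f$ is in MPH-$d$, then $f$ is fractionally $(2d,2)$-tolerant.
\item If $f(S)=\phi(s(S))$ with $s\ge0$ and $\phi(q/2)\le\rho\,\phi(q)$ for all $q>0$, then $f$ is fractionally $(2,\rho)$-tolerant.
\end{enumerate}
\end{fact}
\begin{proof}
Write $g=1/f$. For (1), disjoint $K,K'\subseteq S$ satisfy $g(S)\le g(S\setminus K)+g(S\setminus K')$, so one of the two terms is at least $g(S)/2$. For (2), a bottleneck of the maximum or of the sum is a bottleneck of $f$ or of $f'$.

For (3), take the vector $u$ attaining $g(S)$ and set $w(i)=\frac{2}{g(S)}\sum_{e\subseteq S:\,i\in e}u_e$. Then $w(S)\le2d$. A $2$-bottleneck must meet sets $e\subseteq S$ of total value more than $g(S)/2$, so its weight is at least $1$. For (4), set $w(i)=2s_i/s(S)$. Removing weight less than $1$ leaves more than half of the speed.
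\end{proof}

Both algorithms start from a configuration LP similar to that of~\cite{FMP21b}. It has a variable $x_{j,S}\ge0$ whenever $f_j(S)<\infty$, and it minimizes $C$ subject to
\begin{align}
\text{[CLP]:}\qquad \sum_S x_{j,S}&=1 &&\forall j\in\J,\notag\\
\sum_S f_j(S)\,x_{j,S}&\le C &&\forall j\in\J,\label{lp:job}\\
\sum_{j\in\J}\sum_{S\ni i} f_j(S)\,x_{j,S}&\le C &&\forall i\in\M.\notag
\end{align}

\begin{proposition}\label{prop:lp}
The optimum of {\rm[CLP]} is at most $\OPT$. An optimal solution of polynomial support can be computed in polynomial time with value and demand queries.
\end{proposition}
\begin{proof}
The sets of an optimal schedule form a feasible solution with $C=\OPT$. The dual maximizes $\sum_j u_j$ subject to $v,p\ge0$, $\sum_jv_j+p(\M)\le1$, and $u_j\le f_j(S)(v_j+p(S))$ for all $j$ and $S$. If $u_j\le0$, the constraints of job $j$ hold. Otherwise they say that $g_j(S)-p(S)/u_j\le v_j/u_j$ for all $S$, which one demand query tests. The ellipsoid method~\cite{GLS88} gives the claim.
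\end{proof}

Take a feasible solution and rescale time so that its value is $C=1/2$. By~\eqref{lp:job} and Markov's inequality, every job has at least half of its mass on sets with $f_j(S)\le1$. Conditioning on these sets gives distributions $x_j$ such that
\begin{equation}\label{eq:normal}
x_{j,S}>0\ \Rightarrow\ f_j(S)\le1,\qquad\qquad \sum_{j\in\J}\sum_{S\ni i}f_j(S)\,x_{j,S}\le1\quad\forall i\in\M.
\end{equation}
We call this a \emph{normalized solution}. The rounding schemes take a normalized solution as input and use only value queries. Their makespan is, up to a factor $2$, their approximation ratio.

The following proposition resolves the conflicts within one time slot.

\begin{proposition}\label{prop:conflict}
Let $D\ge2$ be an integer. Suppose that the jobs independently draw possibly empty sets $S_j$ from given distributions, and that $\sum_j\Pr[i\in S_j]\le\frac1{2D}$ for every machine $i$. In expected time polynomial in $D$ and the input size, one can sample the sets $S_j$ together with pairwise disjoint sets $T_j\subseteq S_j$ so that the following holds. Conditioned on $S_j=S\neq\emptyset$, the set $S\setminus T_j$ is distributed as a uniformly chosen part of a random partition of $S$ into $D$ possibly empty parts.
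\end{proposition}
\begin{proof}
We define a random tree whose nodes are \emph{scenarios} and \emph{requests}. The root is a scenario in which every job $j$ draws its set $S_j$. Each non-empty draw $(j,S)$ made in a scenario becomes a request, which is a child of that scenario. A request $(j,S)$ has $D-1$ child scenarios. In each of them, all jobs other than $j$ make fresh independent draws. Thus every request is adjacent to exactly $D$ scenarios. Give each scenario an independent uniform label in $[0,1]$.

For a machine $i$, let $F_i$ be the forest obtained by deleting the requests whose sets do not contain $i$. In $F_i$, the expected number of grandchildren of a scenario is at most $(D-1)/(2D)<1/2$. Hence all components of $F_i$ are almost surely finite. Moreover, the component of the root contains at most two scenarios in expectation.

In each component, call the scenario of smallest label the \emph{sink}. A request containing $i$ \emph{gives up} $i$ in exactly one adjacent scenario, namely the first one on its path to the sink in $F_i$. Let $T_j$ be $S_j$ without the machines that the request $(j,S_j)$ gives up in the root.

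All requests adjacent to the root in $F_i$ give up $i$ in the root, except possibly the one on the path from the root to the sink. So the sets $T_j$ are pairwise disjoint.

Now condition on $S_j=S\ne\emptyset$. Deleting the request $(j,S)$ below the root leaves $D$ subtrees, one for each adjacent scenario. These subtrees are independent and identically distributed. Indeed, in each of the $D$ scenarios, including the root, the jobs other than $j$ draw independently, and the tree continues by the same rule.

Let $K_a$ be the set of machines given up in the $a$-th of these scenarios. The sets $K_1,\dots,K_D$ partition $S$. The rule defining them commutes with permutations of the subtrees, so they are exchangeable. One of them is $S\setminus T_j$, which proves the distributional claim.

To compute the sets $T_j$, we generate only the components of the root in the $m$ forests $F_i$. Together they have at most $2m$ scenarios in expectation. A random ordering of these scenarios can replace the labels.
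\end{proof}

If $f_j$ is $(k,\rho)$-tolerant, at most $k-1$ parts of any partition of $S$ are $\rho$-bottlenecks. With $D=4k$ we therefore get, whenever $f_j(S)<\infty$,
\begin{equation}\label{eq:success}
\Pr\big[f_j(T_j)\le\rho f_j(S)\,\big|\,S_j=S\big]\ge\tfrac34 .
\end{equation}

\section{Rounding schemes}

\subsection{A logarithmic approximation for tolerant functions}

Every function is $(m+1,1)$-tolerant, so we may assume $k\le m+1$. Let $D=4k$. We first treat jobs with a common bound on their length.

\begin{proposition}\label{prop:onelevel}
Consider $(k,\rho)$-tolerant jobs, each with a distribution $y_j$ on sets of processing time at most $t$. Put $a_{i,j}=\Pr_{S\sim y_j}[i\in S]$. Suppose that $\sum_j a_{i,j}\le N$ for every machine $i$, where $N\ge1$ is a power of two. For every integer $L\ge1$, one can schedule these jobs within time
\[22D\rho t\,\big(2N+L\log_2(2N)\big),\]
except with probability $(n+m\log_2(2N))\,e^{-L}$. The expected running time is polynomial in $N$, $L$ and the input size.
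\end{proposition}
\begin{proof}
The \emph{residual load} of machine $i$ is the sum of $a_{i,j}$ over the unfinished jobs. We run phases with parameters $U=N,N/2,\dots,1$. Phase $U$ requires all residual loads to be at most $U$, and we abort if they are not.

The phase consists of $R=22D(U+L)$ slots, each of length $\rho t$. In each slot, every unfinished job independently \emph{participates} with probability $1/(2DU)$. A participating job draws from $y_j$, and the others draw $\emptyset$. We apply Proposition~\ref{prop:conflict} and execute every job with $f_j(T_j)\le\rho t$ on its set $T_j$. Summing over the phases gives the claimed length.

We show that a phase halves the residual loads with high probability. Fix a machine $i$, and let $A_r$ be its residual load after $r$ slots of phase $U$. Condition on the past and suppose that $A_r>U/2$. For the next slot, let $Y$ be the sum of $a_{i,j}$ over the participating jobs, and let $Z\le Y$ be the sum over the executed jobs. Then
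\[\mu:=\E Y=\frac{A_r}{2DU}\in\Big(\frac1{4D},\frac1{2D}\Big].\]
By~\eqref{eq:success}, $\E Z\ge3\mu/4$. Participation is independent and $a_{i,j}\le1$, so $\E Z^2\le\E Y^2\le\mu+\mu^2\le9\mu/8$. No independence between the successes is needed. It follows that
\[\E e^{-Z}\le1-\E Z+\tfrac12\E Z^2\le1-\tfrac{3}{16}\mu\le e^{-1/(22D)}.\]
Residual loads never increase. Hence the expectation of $e^{A_r}\mathbf 1[A_r>U/2]$ shrinks by a factor $e^{-1/(22D)}$ in every slot, and
\[\Pr[A_R>U/2]\le e^{-U/2}\,e^{U}\,e^{-R/(22D)}\le e^{-L}.\]

In the phase $U=1$, every unfinished job is executed with probability at least $3/(8D)$ per slot. It survives this phase with probability at most $e^{-L}$. A union bound over the machines, phases and jobs completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Let $x$ be a normalized solution. Set
\[L=\lceil c\ln(n+m)\rceil,\qquad \ell_0=\lceil\log_2L\rceil,\qquad \ell^*=\lceil\log_2n\rceil,\]
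where $c$ is a sufficiently large constant. The \emph{level} of a set $S$ in the support of $x_j$ is the largest $\ell\in\{0,\dots,\ell^*\}$ with $f_j(S)\le2^{-\ell}$. Such a set satisfies $2^{-\ell}\le2f_j(S)+1/n$. Thus~\eqref{eq:normal} gives
\begin{equation}\label{eq:level}
\sum_j\Pr_{S\sim x_j}[\,i\in S\text{ and $S$ has level }\ell\,]\le3\cdot2^{\ell}\qquad\text{for all $i$ and $\ell$.}
\end{equation}

We put every job $j$ in a group $\ell$ and give it a distribution $y_j$ on sets of level $\ell$.
\begin{enumerate}
\item Suppose that some level $\ell\le\ell_0$ has probability at least $\frac1{4(\ell+1)^2}$ under $x_j$. Put $j$ in one such group, and let $y_j$ be $x_j$ conditioned on this level.
\item Otherwise, the levels above $\ell_0$ have probability at least $1/2$, since $\sum_{\ell\ge0}\frac1{4(\ell+1)^2}<\frac12$. Independently draw one set from $x_j$ conditioned on these levels. Put $j$ in the group of that set, and let $y_j$ be concentrated on it.
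\end{enumerate}

Consider the sum $\sum_j a_{i,j}$ over group $\ell$. For $\ell\le\ell_0$ it is at most $12(\ell+1)^22^\ell$, by~\eqref{eq:level}. For $\ell>\ell_0$ it is a sum of independent Bernoulli variables with mean at most $6\cdot2^\ell$. By the Chernoff bound, it exceeds $36\cdot2^\ell$ with probability at most $2^{-36\cdot2^\ell}\le e^{-L}$. We abort if this happens.

Round these bounds up to powers of two $N_\ell$. Apply Proposition~\ref{prop:onelevel} to each group with $t=2^{-\ell}$, and concatenate the schedules. Since $\log_2(2N_\ell)=O(\ell+1)$, the makespan is
\[O(k\rho)\sum_{\ell=0}^{\ell^*}\Big(2^{-\ell}N_\ell+2^{-\ell}(\ell+1)L\Big)=O(k\rho)\big(\ell_0^3+\ell^*+L\big)=O(k\rho L).\]
The total failure probability is $(n+m)^{O(1)}e^{-L}$, which is at most $1/2$ for large $c$. Failure is detected, so we repeat until all jobs are scheduled.
\end{proof}

\subsection{A constant approximation for fractionally tolerant functions}

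Suppose that all functions are fractionally $(\kappa,\rho)$-tolerant. Note that $\kappa\ge1$, since every set is a bottleneck of itself. We first choose sets with small machine loads, and then choose start times. The weights from the definition are used only in the analysis.

\begin{proposition}\label{prop:assign}
Let $\Lambda=\lceil8\ln(4\kappa+1)\rceil$. Given a normalized solution, one can find in expected polynomial time sets $T_j$ of finite processing time such that $\sum_{j:\,i\in T_j}f_j(T_j)\le\rho(\Lambda+1)$ for every machine $i$.
\end{proposition}
\begin{proof}
The algorithm builds a sequence of \emph{claims}. A claim is a pair $(j,S)$, and its \emph{size} is $f_j(S)\le1$. It \emph{holds} a machine $i\in S$ as long as the later claims containing $i$ have total size less than $\Lambda$. The claim is \emph{live} if the set $T$ of machines it holds satisfies $f_j(T)\le\rho f_j(S)$, and \emph{dead} otherwise. Dead claims stay in the sequence and continue to count against earlier claims. A new claim is live, and a dead claim stays dead.

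While some job $j$ has no live claim, we draw $S\sim x_j$ and append $(j,S)$. At the end, $T_j$ is the set held by the unique live claim of $j$. By looking at the oldest claim that holds machine $i$, we see that all claims holding $i$ have total size less than $\Lambda+1$. This gives the load bound.

To bound the number of steps, we introduce prices. Let claim $r$ be $(j_r,S_r)$, and let $w_r$ be the weights of $S_r$ for $f_{j_r}$. Let $z_{r,i}$ be the minimum of $\Lambda$ and the total size of the later claims containing $i$. At any moment, define
\[p_i=\sum_{r:\,i\in S_r}p_{r,i},\qquad p_{r,i}=\frac{b_r\,w_r(i)}{8\kappa}\,e^{z_{r,i}/8},\]
where the sum runs over the claims made so far. The \emph{budget} $b_r$ and the \emph{payment} $c_r$ of claim $r$ are defined using the prices just before it is made:
\[b_r=1+\sum_Sx_{j_r,S}\,f_{j_r}(S)\,p(S),\qquad c_r=f_{j_r}(S_r)\,p(S_r).\]
Prices never decrease, and the expectation of $c_r$ given the past is $b_r-1$.

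Fix an integer $R$, and stop after $R$ steps if the algorithm has not ended earlier. Let $B=\sum_rb_r$ and $P=\sum_rc_r$. Then $\E P\le\E B<\infty$.

A new claim of size $t$ that contains $i$ pays $t\,p_{r,i}$ on each existing term $p_{r,i}$. It increases that term by at most $(e^{t/8}-1)p_{r,i}\le t\,p_{r,i}/7$. So the growth of every term is at most one seventh of the payments made on it. The initial values of the terms sum to at most $B/8$, and therefore
\begin{equation}\label{eq:prices}
p(\M)\le B/8+P/7.
\end{equation}

If claim $r$ is dead, the set $K$ of machines it has lost is a $\rho$-bottleneck of $S_r$, so $w_r(K)\ge1$. For $i\in K$ we have $z_{r,i}=\Lambda$ and $e^{\Lambda/8}-1\ge4\kappa$. Hence $p_{r,i}$ has grown by at least $b_rw_r(i)/2$. At least $7b_r/2$ has thus been paid on the terms of claim $r$. The budgets of all dead claims therefore sum to at most $P/3$.

Each job has at most one live claim. Since prices never decrease, \eqref{eq:normal} shows that the budgets of the live claims sum to at most $n+p(\M)$. Together with~\eqref{eq:prices}, this gives
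\[B\le P/3+n+B/8+P/7.\]
Taking expectations yields $\E B\le3n$. Every budget is at least $1$, and $R$ was arbitrary. So the expected number of steps is at most $3n$.
\end{proof}

\begin{proposition}\label{prop:start}
Given sets $T_j$ of finite processing time with $\sum_{j:\,i\in T_j}f_j(T_j)\le A$ for every machine $i$, one can compute in polynomial time a schedule of makespan at most $(3\kappa+1)\rho A$.
\end{proposition}
\begin{proof}
We treat the jobs in non-increasing order of $d_j=\rho f_j(T_j)$. Each job reserves a subset of $T_j$ for an interval of length $d_j$. When job $j$ is considered, let $K(\tau)$ be the set of machines in $T_j$ that are already reserved at some time in $[\tau,\tau+d_j)$.

An earlier reservation of machine $i$ has length $d\ge d_j$. It puts $i$ in $K(\tau)$ for a set of times $\tau$ of measure at most $d+d_j\le2d$. With the weights $w$ of $T_j$, we obtain
\[\int_0^\infty w(K(\tau))\,d\tau\le2\kappa\rho A.\]
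Hence some $\tau\le3\kappa\rho A$ has $w(K(\tau))<1$. Then $K(\tau)$ is not a bottleneck, that is, $f_j(T_j\setminus K(\tau))\le d_j$.

Move $\tau$ back to the last end of a reservation at or before $\tau$, or to $0$ if there is none. This does not enlarge $K(\tau)$. So we can find such a time by testing at most $n$ candidates with value queries. We start $j$ at the earliest successful candidate, on the set $T_j\setminus K(\tau)$. It finishes by time $3\kappa\rho A+d_j\le(3\kappa+1)\rho A$.
\end{proof}

Propositions~\ref{prop:lp}, \ref{prop:assign} and~\ref{prop:start} give the ratio $2(3\kappa+1)(\Lambda+1)\rho^2$. This proves Theorem~\ref{thm:const}.

\section{Extension: Speed-implementable jobs without monotone work}\label{sec:speed}

We now prove the algorithmic part of Theorem~\ref{thm:speed}. By Fact~\ref{fact:examples}, the functions are fractionally $(2,\rho)$-tolerant. It remains to solve [CLP] approximately without a demand oracle. We drop the job index and write $f(S)=\phi(s(S))$.

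\begin{proposition}\label{prop:oracle}
If $\phi(q/2)\le\rho\,\phi(q)$ for all $q>0$, then there is a non-increasing function $\tilde f$ with $f/\rho\le\tilde f\le\rho f$ whose value and demand queries can be answered in polynomial time using value queries to $f$.
\end{proposition}
\begin{proof}
Sort the machines by increasing speed. Let $Q$ consist of the positive speeds and the positive prefix sums. Each $q\in Q$ is the speed of a known set, so a value query gives $\phi(q)$.

We claim that every $S$ with $s(S)>0$ has some $q\in Q$ with $s(S)/2\le q\le s(S)$. Let $s^*$ be the largest speed in $S$, and let $q'$ be the sum of the longest prefix with sum at most $s(S)$. Either $q'=s(S)$, or the next machine has speed at most $s^*$ and so $q'+s^*>s(S)$. In both cases $q=\max\{q',s^*\}$ works.

Call $S$ \emph{$q$-sufficient} if
\[\sum_{i\in S}\big\lfloor 2m\min\{s_i,q\}/q\big\rfloor\ge m.\]
This condition is implied by $s(S)\ge q$, and it implies $s(S)\ge q/2$. Let $\tilde f(S)$ be the minimum of $\phi(q)$ over the $q\in Q$ for which $S$ is $q$-sufficient, or $\infty$ if there is none.

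The claim above gives $\tilde f(S)\le\phi(s(S)/2)\le\rho f(S)$. Conversely, a $q$-sufficient set has $f(S)\le\phi(q/2)\le\rho\,\phi(q)$, so $f\le\rho\tilde f$.

For given prices, a cheapest $q$-sufficient set can be found by the knapsack dynamic program, since the weights are integers of size at most $2m$. The best of these sets over $q\in Q$, or the empty set, answers the demand query.
\end{proof}

The optimum of [CLP] for the functions $\tilde f_j$ is at most $\rho\OPT$. An optimal solution is feasible for the functions $f_j$ with value at most $\rho^2\OPT$. Normalizing it and applying Propositions~\ref{prop:assign} and~\ref{prop:start} with $\kappa=2$ gives the ratio $O(\rho^4)$.

\section{Hardness results}

For $k\ge2$, define a function $h_k$ on $[k]=\{1,\dots,k\}$ by
\[h_k([k])=1,\qquad h_k(T)=k\ \text{ for }\emptyset\ne T\subsetneq[k],\qquad h_k(\emptyset)=\infty.\]
These functions are the only obstruction to tolerance.

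\begin{proposition}\label{prop:gadget}
Let $\F$ be closed, and suppose that there are no $k$ and $\rho$ for which all its members are $(k,\rho)$-tolerant. Then $h_k\in\F$ for every $k\ge2$.
\end{proposition}
\begin{proof}
Some $f\in\F$ is not $(k,k)$-tolerant. Let $K_1,\dots,K_k$ be disjoint $k$-bottlenecks of a set $S$. Let $\pi$ map $K_a$ to $a$, the rest of $S$ to $1$, and all other machines to $\bot$. Then $f^\pi([k])=f(S)$. If $a\notin T$, then $\pi^{-1}(T)\subseteq S\setminus K_a$, so $f^\pi(T)>kf(S)$. Dividing by $f(S)$ and capping at $k$ gives $h_k$.
\end{proof}

The next reduction follows the one given for supermodular processing times in~\cite{FMP19}. We use Zuckerman's theorem~\cite{Z07}: for every $\varepsilon>0$, it is NP-hard to approximate the chromatic number of an $n$-vertex graph within $n^{1-\varepsilon}$.

\begin{proposition}\label{prop:color}
Suppose that each of the $n$ jobs has the function $h_n$ on some $n$ of the machines, and that the other machines are useless to it. For every $\varepsilon>0$, it is NP-hard to approximate the makespan within $n^{1-\varepsilon}$, even when $m\le n^2$. All queries to these functions can be answered in polynomial time.
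\end{proposition}
\begin{proof}
Let $G$ be a graph on $n\ge2$ vertices. Create a machine for every edge, and $n-\deg(v)$ private machines for every vertex $v$. Let $S_v$ consist of the private machines of $v$ and the machines of its incident edges. Then $|S_v|=n$ and $m\le n^2$. The job of $v$ has the function $h_n$ on $S_v$. A demand query is answered by the best of $\emptyset$, $S_v$ and a cheapest machine of $S_v$.

A coloring with $\chi$ colors gives a schedule of makespan $\chi$, with one unit slot per color. Conversely, a schedule of makespan $C$ gives a coloring with at most $C$ colors. This is trivial if $C\ge n$. If $C<n$, every job $v$ occupies all of $S_v$ for one time unit. Start times of adjacent vertices then differ by at least $1$, so their integer parts form a proper coloring with at most $C$ colors. The claim follows from Zuckerman's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
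Part (a) follows from Theorem~\ref{thm:log}. In case (b), the class contains every $h_n$ by Proposition~\ref{prop:gadget}. By substitution it contains all functions used in Proposition~\ref{prop:color}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:speed}]
The algorithm was given in Section~\ref{sec:speed}. Suppose that no $\rho$ works, and fix $k\ge2$. There are $\phi\in\Phi$ and $q>0$ with $\phi(q/2)>k^k\phi(q)$. Put $q_a=(1-1/k)^aq$. Since $q_k\le q/2$, some $a<k$ satisfies $\phi(q_{a+1})>k\,\phi(q_a)$, and in particular $\phi(q_a)<\infty$.

Rescale the argument so that $q_a$ becomes $k$, divide the values by $\phi(q_a)$, and cap at $k$. The resulting member of $\Phi$ equals $1$ at $k$ and equals $k$ at $1,\dots,k-1$. On $k$ machines of unit speed it is the function $h_k$. Giving speed $0$ to the other machines produces the instances of Proposition~\ref{prop:color}.
\end{proof}

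\begin{remark}\label{rem:tight}
The functions in Proposition~\ref{prop:color} are $(n+1,1)$-tolerant, because every bottleneck meets $S_v$. They are also $(2,n)$-tolerant, because one of any two disjoint subsets misses a given machine of $S_v$. Hence the factor $k\rho$ in Theorem~\ref{thm:log} cannot be replaced by $k^{1-\varepsilon}\rho$ or by $k\rho^{1-\varepsilon}$, unless $\mathrm{NP}\subseteq\mathrm{BPP}$.
\end{remark}

\section*{Conclusion}

For closed classes of processing time functions, the number of disjoint bottlenecks decides whether malleable scheduling has a logarithmic approximation or is hard within $n^{1-\varepsilon}$. When the processing time depends on the total speed, the same line separates constant ratios from $n^{1-\varepsilon}$.

The constant-factor question is not settled here for arbitrary set functions. For closed classes, fractional tolerance is sufficient and tolerance is necessary, unless $\mathrm{NP}\subseteq\mathrm{BPP}$. For the classes in between, which include subadditive speeds, we prove only the logarithmic bound, and we do not claim that it is tight.

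\end{document}
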